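\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ft}{\operatorname{ft}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\CR}{\operatorname{cr}}

\begin{document}

\title[Kontsevich's formula with multiple cross-ratios]
{A short proof of tropical Kontsevich's formula with multiple cross-ratios}
\author{Claude}
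\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldner's \emph{general Kontsevich's formula} is a recursion for the number of
rational tropical plane curves subject to point, line and cross-ratio
conditions. We deduce it from a maximum principle: all vertices of such a curve
lie in a hexagon that depends on the points and lines, but not on the
cross-ratios. The principle is proved by sliding ends along the curve. It
replaces both the classification of movable components and the determinant
expansions of the original proof.

Our argument is purely tropical and does not need a point condition to be
present. It also shows that the separate equation originally stated for the
case without point conditions omits terms, and it supplies them.
\end{abstract}

\maketitle

\section*{Introduction}

How many rational curves of degree $d$ in $\mathbb{P}^2_{\mathbb{C}}$ contain
$3d-1$ given general points? The answer $N_d$ can be computed recursively.

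\begin{theorem*}[Kontsevich's formula, \cite{KM}]
One has $N_1=1$ and, for $d\geq 2$,
\[
N_d=\sum_{\substack{d_1+d_2=d\\ d_1,d_2>0}}
\left(d_1^2d_2^2\binom{3d-4}{3d_1-2}-d_1^3d_2\binom{3d-4}{3d_1-1}\right)
N_{d_1}N_{d_2}.
\]
\end{theorem*}

The formula comes from prescribing the \emph{cross-ratio} of four marked points
and letting it degenerate. Mikhalkin's correspondence theorem \cite{Mik} turns
$N_d$ into a count of tropical curves, and Gathmann and Markwig \cite{GM08}
proved the formula on the tropical side. There a cross-ratio is the length of a
path in a tree. Tyomkin \cite{Tyo} extended the correspondence to any number of
cross-ratios. Goldner \cite[Theorem 4.4]{Gol} then found a recursion for
tropical curves satisfying point conditions, multi line conditions and
arbitrarily many cross-ratio conditions.

The proofs in \cite{GM08} and \cite{Gol} make one cross-ratio very long, show
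that every curve then has a contracted bounded edge, and cut that edge. To find
the edge they study the unbounded movements of a curve. With one cross-ratio
the moving part is a string. With several, Goldner has to classify
\emph{movable components}, which takes up the longest section of his paper.
One-parameter families are also the tool in the work of Markwig and Rau
\cite{MR,Rau} on descendant invariants, and in Ebrahimian's extension
\cite{Ebr} of Goldner's formula to Hirzebruch surfaces. We use the following
statement about a single curve instead (Proposition \ref{prop:max}).

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{Take an open half-plane whose boundary
is parallel to $(1,0)$, $(0,1)$ or $(1,1)$. If it contains none of the given
points and no vertex of a given line, then it contains no vertex of a curve
being counted.}}
\medskip

The proof of the recursion then has three steps.
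\begin{description}
\item[1 Finding the edge]\hfill\\
Six such half-planes confine all vertices to a fixed hexagon, so a very long
bounded edge is contracted.
\item[2 Cutting the edge]\hfill\\
Its column in the matrix of conditions is a unit vector. Hence the count
becomes a sum of intersection numbers $Y_1\cdot Y_2$ in the plane.
\item[3 Applying B\'ezout's theorem]\hfill\\
If the $Y_i$ are curves, the boxed statement forces their ends to have standard
directions, so $Y_1\cdot Y_2$ is a product of degrees.
\end{description}
All cross-ratios have generic lengths during these steps, so only $3$-valent
curves occur. Apart from the construction of the moduli space, we quote only
the basic rules of tropical intersection theory in Remark \ref{rem:facts}. No
correspondence theorem, splitting lemma or WDVV equation is used.

The result is Theorem \ref{thm:main}. It contains part (a) of
\cite[Theorem 4.4]{Gol} and the statement on initial values. Part (b) of that
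theorem is a shorter equation for the case of no point conditions. \emph{As
printed, that equation is false in general} (Example \ref{ex:counter}). We
prove that the equation of part (a) remains valid in this case, which also
determines exactly when the shorter one holds. Statements and numbers from
\cite{Gol} refer to its arXiv version.

Several ideas are borrowed. The long cross-ratio is from \cite{GM08}, and the
half-planes above are the \emph{special half-planes} of \cite{Gol}. For point
conditions without cross-ratios, confining the vertices to a strip is a known
step towards the Caporaso--Harris formula and floor decompositions
\cite{GM07,BM}. Steps 2 and 3 follow the pattern of the splitting arguments in
\cite{MR,Rau}, which imitate the splitting axiom of \cite{KM}. Our contribution
is the maximum principle in the presence of lines and cross-ratios, and the
observation that it gives both the contracted edge and the standard directions.

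\subsection*{Organization of the paper}
Section \ref{sec:prelim} defines the numbers to be computed. Section
\ref{sec:split} proves the maximum principle and its two consequences. Section
\ref{sec:mult} carries out steps 2 and 3. Section \ref{sec:formula} contains the
recursion, its initial values and the discussion of part (b).

\section{Preliminaries}\label{sec:prelim}

We keep the notation of \cite{Gol}. Thus $[m]=\{1,\dots,m\}$, underlined
letters are sets of labels, and $p_{\un n}$ stands for $(p_i)_{i\in\un n}$.

\subsection*{Moduli spaces and intersection products}
The \emph{standard directions} are $(-1,0)$, $(0,-1)$ and $(1,1)$. Let
$d\geq0$ and $m\geq1$ with $3d+m\geq3$. A \emph{tropical stable map}
$C=(\Gamma,h)$ of degree $d$ consists of a metric tree $\Gamma$, with $3d+m$
labeled unbounded ends and all vertices at least $3$-valent, and a continuous
map $h\colon\Gamma\to\R^2$. On each edge $h$ is affine with integer direction
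vector, and the outgoing direction vectors at each vertex add up to zero. The
ends labeled by $[m]$ are \emph{contracted}, i.e.\ they have direction $0$. Each
standard direction is the direction vector of $d$ other ends.

By \cite{GKM}, these maps form a tropical fan
$\M_{0,m}(\R^2,d)\cong\M_{0,3d+m}\times\R^2$ of dimension $3d+m-1$ with all
weights one. Its cones correspond to combinatorial types, and the maximal ones
to $3$-valent types. The position of one vertex and the lengths of the bounded
edges are lattice coordinates on a cone. The evaluation maps $\ev_i$ at the
contracted ends and the forgetful maps $\ft_\lambda$ to $\M_{0,4}$, for
four-element sets $\lambda\subset[m]$, are morphisms.

\begin{remark}[Rules of intersection theory]\label{rem:facts}
We use the following facts on products $\varphi_1\cdots\varphi_r\cdot X$ of
piecewise integer affine functions with a tropical cycle. They are collected in
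\cite[Sections 1.1--1.3]{Rau}.
\begin{itemize}
\item[(I1)] The degree of a $0$-dimensional product does not change if a
bounded or an affine function is added to some $\varphi_i$
\cite[Lemma 8.3]{AR}.
\item[(I2)] The product is supported where no $\varphi_i$ is locally affine.
Suppose that $r=\dim X$ and that, near an interior point $P$ of a maximal cone
of weight one, $\varphi_i-\max(g_i,0)$ is affine for integer affine functions
$g_i$ vanishing at $P$. Then the weight of $P$ is the absolute value of the
determinant of the linear parts of the $g_i$ \cite[Lemma 5.1]{MR}.
\item[(I3)] Products and push-forwards are compatible with Cartesian products,
and $f_*(f^*\varphi\cdot X)=\varphi\cdot f_*X$. The product $Y_1\cdot Y_2$ of
cycles in $\R^2$ is obtained by intersecting $Y_1\times Y_2$ with the diagonal
$\Delta=\max(x_1,x_2)\cdot\max(y_1,y_2)$. It satisfies $\R^2\cdot Y_2=Y_2$ and
$(\varphi\cdot Y_1)\cdot Y_2=\varphi\cdot(Y_1\cdot Y_2)$ \cite{AR}.
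\item[(I4)] (B\'ezout's theorem.) If $Y_1,Y_2$ are $1$-dimensional cycles in
$\R^2$ all of whose ends have standard directions, and $L$ is a tropical line,
then $\deg(Y_1\cdot Y_2)=\deg(Y_1\cdot L)\deg(Y_2\cdot L)$ \cite{AR,AHR}.
\end{itemize}
\end{remark}

\subsection*{Conditions and the numbers they define}
Fix a partition $[m]=\un n\sqcup\un\kappa\sqcup\un f$. The ends in $\un f$ are
called \emph{free}. There are three kinds of conditions.
\begin{itemize}
\item For $i\in\un n$, a \emph{point} $p_i=(a,b)$ requires $\ev_i(C)=p_i$. It
is cut out by $\max(x,a)$ and $\max(y,b)$.
\item For $k\in\un\kappa$, a \emph{multi line} $L_k$ requires
$\ev_k(C)\in L_k$. It consists of the three rays of standard direction from a
vertex $(a,b)$, with a positive integer weight $\omega(L_k)$. It is cut out by
$\omega(L_k)\max(x-a,y-b,0)$. A \emph{line} is a multi line of weight one.
\item A \emph{cross-ratio} $\lambda'=(\beta_1\beta_2|\beta_3\beta_4)$ consists
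of four distinct labels in $[m]$, grouped in pairs, and a length
$|\lambda'|>0$. An edge \emph{contributes} to $\lambda'$ if it separates
$\beta_1,\beta_2$ from $\beta_3,\beta_4$. The total length $c_{\lambda'}(C)$ of
these edges is required to be $|\lambda'|$. This condition is the pull-back of
a point of $\M_{0,4}$ and is cut out by $\max(c_{\lambda'},|\lambda'|)$.
Putting $|\lambda'|=0$ in this function gives the \emph{degenerated
cross-ratio} $\ft_\lambda^*(0)$, which depends only on
$\lambda=\{\beta_1,\dots,\beta_4\}$.
\end{itemize}

\begin{definition}\label{def:N}
Let $\D$ consist of points $p_{\un n}$, multi lines $L_{\un\kappa}$ and $l$
cross-ratios, degenerated or not. Let $Z_d(\D)$ be the product of the above
functions with $\M_{0,m}(\R^2,d)$, where the functions on $\R^2$ are pulled back
along the evaluation maps. It is $0$-dimensional if
\begin{equation}\label{eq:dim}
3d-1=\#\un n+l-\#\un f,
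\end{equation}
and then we put $N_d(\D):=\deg Z_d(\D)/(d!)^3$.
\end{definition}

The factor $(d!)^3$ removes the labels of the non-contracted ends, as in
\cite{MR}. It is implicit in \cite{Gol}, where $N_d(p_{\un n})$ is Kontsevich's
number.

\begin{remark}[Invariance]\label{rem:inv}
Translating a point or a multi line, or changing the length of a cross-ratio,
alters the corresponding functions by bounded functions. By (I1), $N_d(\D)$
is independent of all positions and lengths. In particular it does not change
when cross-ratios are degenerated.
\end{remark}

We call the points $p_i$ and the vertices of the $L_k$ the \emph{anchors} of
$\D$. We call $\D$ \emph{generic} if the coordinates of the anchors and the
lengths of the cross-ratios are linearly independent over $\mathbb{Q}$. In
particular these lengths are then positive. A \emph{solution} is a stable map
that satisfies all conditions of $\D$.

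\begin{lemma}[Generic conditions]\label{lem:generic}
Let $\D$ be generic and assume \eqref{eq:dim}. There are finitely many
solutions. Each solution $C$ is $3$-valent, and near $C$ the conditions form a
linear system with an invertible matrix $M(C)$. Moreover,
$\deg Z_d(\D)=\sum_C|\det M(C)|$.
\end{lemma}

\begin{proof}
Fix a combinatorial type and, for each $k\in\un\kappa$, the open ray or the
vertex of $L_k$ to which the end $k$ is mapped. There are finitely many such
choices. Each yields a linear system with integer matrix in the coordinates of
the cone. A point or a vertex gives two equations, a cross-ratio gives one, and
a ray gives one, which prescribes $\omega(L_k)$ times $x$, $y$ or $x-y$. The
right-hand sides are independent over $\mathbb{Q}$. So if the system is
solvable, its rows are linearly independent. By \eqref{eq:dim} there are at
least $3d+m-1$ rows, and there are at most $3d+m-1$ columns. Hence the matrix is
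invertible, the type is $3$-valent, and only rays were chosen. Now apply (I2).
\end{proof}

\section{Splitting curves by a maximum principle}\label{sec:split}

\subsection*{Location of the vertices}
Each of the six linear forms $\pm x$, $\pm y$, $\pm(x-y)$ takes the values
$1,0,-1$ on the three standard directions, and every order of these values
occurs. A \emph{special half-plane} is a set $\{\ell>R\}$, where $\ell$ is one
of these forms and $R\in\R$.

\begin{proposition}[Maximum principle]\label{prop:max}
Let $\D$ be generic, assume \eqref{eq:dim}, and let $C=(\Gamma,h)$ be a
solution. If a special half-plane $H$ contains no anchor, then $h$ maps no
vertex of $\Gamma$ into $H$.
\end{proposition}

\begin{proof}
Write $H=\{\ell>R\}$ and let $\rho$ be the standard direction with
$\ell(\rho)=1$. By assumption $H$ contains no $p_i$ and meets each $L_k$ in an
open half-line of direction $\rho$. Suppose that a connected component $U$ of
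$h^{-1}(H)$ contains a vertex. We will construct infinitely many solutions,
contradicting Lemma \ref{lem:generic}.

\emph{Counting ends.} Let $s\geq0$ be the number of boundary points of $U$, and
let $z_1,\dots,z_r$ be the ends of direction $\rho$ contained in $U$. The
outgoing slopes of $\ell\circ h$ at all vertices in $U$ add up to zero. Bounded
edges inside $U$ cancel in this sum. Each $z_i$ adds $1$, and the other ends
inside $U$ add $0$. Each of the $s$ edges or ends leaving $U$ adds a negative
integer. Therefore
\[
r\geq s.
\]

\emph{Sliding ends.} Let $w_i$ be the vertex of $z_i$. The $w_i$ are distinct:
if two of the $z_i$ shared a vertex, the third edge there would be bounded and
no condition would involve its length. Deleting $z_1,\dots,z_r$ thus leaves a
tree $\Gamma'$, with at least $2d+m\geq3$ ends, in which each $w_i$ is an
interior point of an edge or end. Choose one of the two components of
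$\Gamma'\setminus\{w_i\}$ and let $\chi_i$ be its indicator function. On passing
through $w_i$ into this component, the direction vector of $h$ changes by
$-\rho$. So moving the attaching point of $z_i$ a small signed distance
$\varepsilon_i$ towards this component translates the image of the component by
$\varepsilon_i\rho$.

Do this for all $i$, and also translate the whole map by $\varepsilon_0\rho$.
Different small vectors $\varepsilon=(\varepsilon_0,\dots,\varepsilon_r)$ give
different stable maps $C_\varepsilon$. On $\Gamma'$, away from small
neighborhoods of the $w_i$, the new map is
\[
h+g\rho,\qquad\text{where }
g=\varepsilon_0+\varepsilon_1\chi_1+\dots+\varepsilon_r\chi_r .
\]
The metric tree $\Gamma'$ has not changed and contains all contracted ends.
Hence $C_\varepsilon$ satisfies all cross-ratio conditions.

\emph{Keeping the incidences.} Require $g=0$ at the boundary points of $U$.
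These are $s$ homogeneous linear equations in $r+1>s$ unknowns, so infinitely
many small $\varepsilon$ satisfy them. Each component of $\Gamma\setminus U$
contains a boundary point of $U$ and no $w_i$, so $g$ vanishes on it. Thus the
contracted ends outside $U$ keep their images. A contracted end inside $U$
moves parallel to $\rho$, and it is either free or lies on the open ray of
direction $\rho$ of its multi line. So all these $C_\varepsilon$ are solutions.
\end{proof}

\subsection*{The contracted edge and the ends it leaves}

\begin{corollary}\label{cor:edge}
Assume \eqref{eq:dim} with $l\geq1$. Fix all anchors and lengths except
$t=|\lambda'_l|$. If $t$ is sufficiently large and the conditions are generic,
then every solution has exactly one contracted bounded edge $e$ that
contributes to $\lambda'_l$ and to no other cross-ratio.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:max} to each of the six forms. It shows that all
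vertices are mapped into a compact hexagon that does not depend on $t$. Let $K$
exceed its diameter and all $|\lambda'_j|$ with $j<l$. Direction vectors are
integral, so a bounded edge longer than $K$ is contracted. It also contributes
to no $\lambda'_j$ with $j<l$. There are fewer than $3d+m$ bounded edges, so for
$t>(3d+m)K$ such an edge contributes to $\lambda'_l$. Two edges as in the
statement would give two equal columns of $M(C)$.
\end{proof}

Cutting $e$ will create two free ends. The next statement describes how a free
end can move.

\begin{corollary}\label{cor:standard}
Let $\D$ be generic with $Z_d(\D)$ of dimension one, and let $e\in\un f$. Then
all ends of the cycle $\ev_{e*}Z_d(\D)$ have standard directions.
\end{corollary}

\begin{proof}
Otherwise it has an end $E$ of direction $a\rho+b\rho'$, where $a,b>0$ and
$\rho\neq\rho'$ are standard. Take the form $\ell$ with $\ell(\rho)=1$ and
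$\ell(\rho')=0$. It tends to $+\infty$ along $E$. Choose a line $L$ whose open
ray of direction $\rho$ crosses $E$ at a point $q$ where $\ell$ is larger than at
every anchor of $\D$. Then $\ell(q)$ also exceeds the value at the vertex of
$L$. The crossing is transversal, so after moving $L$ slightly we may assume
that $\D$, together with $L$ imposed on $e$, is generic. Now $q=\ev_e(C)$ for
some $C$ in the support of $Z_d(\D)$. This $C$ is a solution of the enlarged
problem with a vertex mapped to $q$, contradicting Proposition \ref{prop:max}.
\end{proof}

\section{Counting split curves}\label{sec:mult}

In this section $\D=(p_{\un n},L_{\un\kappa},\lambda'_{[l]})$ is generic and
satisfies \eqref{eq:dim}, with $l\geq1$ and
$\lambda'_l=(\beta_1\beta_2|\beta_3\beta_4)$.

\begin{definition}[Splits, \cite{Gol}]\label{def:split}
A \emph{split respecting} $\lambda'_l$ consists of integers $d_1,d_2\geq0$ with
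$d_1+d_2=d$ and partitions
\[
\un n=\un{n_1}\sqcup\un{n_2},\quad
\un\kappa=\un{\kappa_1}\sqcup\un{\kappa_2},\quad
\un f=\un{f_1}\sqcup\un{f_2},\quad
[l-1]=\un{l_1}\sqcup\un{l_2}.
\]
Call $\un{n_i}\cup\un{\kappa_i}\cup\un{f_i}$ \emph{side $i$}. We require that
$\beta_1,\beta_2$ lie on side $1$, that $\beta_3,\beta_4$ lie on side $2$, and
that for $j\in\un{l_i}$ at least three entries of $\lambda'_j$ lie on side $i$.

Add a free end $e_i$ to side $i$. Let $\D_i$ consist of $p_{\un{n_i}}$,
$L_{\un{\kappa_i}}$ and the cross-ratios indexed by $\un{l_i}$, in which any
entry from the other side is replaced by $e_i$. The cycle $Z_{d_i}(\D_i)$ has
dimension
\[
k_i=3d_i-\#\un{n_i}-\#\un{l_i}+\#\un{f_i},
\]
and it is zero if $k_i<0$. By \eqref{eq:dim}, $k_1+k_2=2$. We call $(k_1,k_2)$
the \emph{type} of the split, and put
\[
Y_i:=\frac{1}{(d_i!)^3}\,\ev_{e_i*}Z_{d_i}(\D_i).
\]
\end{definition}

The splits of type $(1,1)$ are the $1/1$ splits of \cite{Gol}. Those of types
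$(0,2)$ and $(2,0)$ are the $2/0$ splits.

\begin{proposition}\label{prop:cut}
We have $N_d(\D)=\sum\deg(Y_1\cdot Y_2)$, where the sum runs over all splits
respecting $\lambda'_l$.
\end{proposition}

\begin{proof}
By Remark \ref{rem:inv} we may take $t=|\lambda'_l|$ as large as we like. A
\emph{matching pair} for a split is a pair of stable maps $C_1,C_2$ of degrees
$d_1,d_2$ that satisfy $\D_1,\D_2$ and $\ev_{e_1}(C_1)=\ev_{e_2}(C_2)$. Use this
common point and the edge lengths as coordinates. The proof of Lemma
\ref{lem:generic} then applies with one row and one column fewer. So there are
finitely many matching pairs, they are $3$-valent, and their conditions have an
invertible matrix $M'$. None of this involves $t$.

\emph{The bijection.} Cut a solution $C$ at the edge $e$ of Corollary
\ref{cor:edge}, and prolong the two halves of $e$ to ends $e_1,e_2$. Since $e$
is contracted, the directions of the ends of each piece add up to zero. So the
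pieces are stable maps of degrees $d_1,d_2$ with $d_1+d_2=d$.

Let $j<l$. Some edge of $C$ separates the two pairs of $\lambda'_j$. Since
$\Gamma$ is a tree, no edge divides these four labels into two other pairs. As
$e$ does not contribute to $\lambda'_j$, at least three of them lie on the same
piece $C_i$. Replacing an entry from the other piece by $e_i$ does not change
the set of contributing edges. We have obtained a split, a matching pair, and
one of the $\binom{d}{d_1}^3$ ways to distribute the labels of the
non-contracted ends.

Conversely, given these data, join $C_1$ and $C_2$ by a contracted edge in place
of $e_1,e_2$. This edge contributes to $\lambda'_l$ only. There are finitely
many matching pairs, so for large $t$ each of them admits exactly one positive
length of the edge with $c_{\lambda'_l}=t$. The two constructions are inverse to
each other.

\emph{The weights.} Take a vertex of $e$ as base point. The column of $e$ in
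$M(C)$ has a $1$ in the row of $\lambda'_l$ and zeros elsewhere, and deleting
this row and column leaves $M'$. On the other hand, consider the cycle
\[
W=(\ev_{e_1}\times\ev_{e_2})^*(\Delta)\cdot
\bigl(Z_{d_1}(\D_1)\times Z_{d_2}(\D_2)\bigr),
\]
which is supported on the matching pairs. Compute its weights by (I2), using
$\ev_{e_1}$, $\ev_{e_2}-\ev_{e_1}$ and the edge lengths as coordinates. The two
rows of $\Delta$ are unit vectors, and deleting them with their columns again
leaves $M'$. So $(C_1,C_2)$ has weight $|\det M'|=|\det M(C)|$ in $W$.

It follows that $\deg Z_d(\D)=\sum\binom{d}{d_1}^3\deg W$. By (I3),
$\deg W=(d_1!\,d_2!)^3\deg(Y_1\cdot Y_2)$. Divide by $(d!)^3$.
\end{proof}

\begin{lemma}\label{lem:bezout}
Let $p_{e_i}$ and $L_{e_i}$ denote a point and a line imposed on $e_i$. Then
\[
\deg(Y_1\cdot Y_2)=
\begin{cases}
N_{d_1}(\D_1,L_{e_1})\,N_{d_2}(\D_2,L_{e_2})&\text{for type }(1,1),\\
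N_{d_1}(\D_1)\,N_{d_2}(\D_2,p_{e_2})&\text{for type }(0,2),\\
N_{d_1}(\D_1,p_{e_1})\,N_{d_2}(\D_2)&\text{for type }(2,0),\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
For type $(1,1)$, Corollary \ref{cor:standard} allows us to use (I4), and
$\deg(Y_i\cdot L)=N_{d_i}(\D_i,L_{e_i})$ by (I3). For type $(0,2)$ we have
$\deg Y_1=N_{d_1}(\D_1)$, while $Y_2$ is a multiple of $\R^2$ by balancing.
Intersecting $Y_2$ with a point shows that the factor is
$N_{d_2}(\D_2,p_{e_2})$. Type $(2,0)$ is symmetric. In all other cases some
$k_i$ is negative.
\end{proof}

\section{The general formula}\label{sec:formula}

\begin{theorem}[General Kontsevich's formula]\label{thm:main}
Let points $p_{\un n}$, multi lines $L_{\un\kappa}$ and degenerated cross-ratios
$\lambda_{[l]}$ satisfy \eqref{eq:dim}, with $l\geq1$. The set $\un n$ may be
empty. Let $\lambda'_l$ be any grouping of $\lambda_l$ into two pairs. Then
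\begin{equation}\label{eq:main}
\begin{split}
N_d(p_{\un n},L_{\un\kappa},\lambda_{[l]})
={}&\sum_{\text{type }(1,1)}
N_{d_1}(\D_1,L_{e_1})\,N_{d_2}(\D_2,L_{e_2})\\
&+\sum_{\text{type }(0,2)}N_{d_1}(\D_1)\,N_{d_2}(\D_2,p_{e_2})\\
&+\sum_{\text{type }(2,0)}N_{d_1}(\D_1,p_{e_1})\,N_{d_2}(\D_2).
\end{split}
\end{equation}
The sums run over the splits respecting $\lambda'_l$, and $\D_i$ is as in
Definition \ref{def:split}, with degenerated cross-ratios. This recursion
determines all numbers $N_d(\D)$ from the following initial values.
\begin{itemize}
\item[(1)] Let $d>0$ and $l=0$. The number is zero if $\un f\neq\emptyset$, and
otherwise
\[
N_d(p_{\un n},L_{\un\kappa})
=N_d(p_{\un n})\prod_{k\in\un\kappa}\bigl(d\,\omega(L_k)\bigr),
\]
where $N_d(p_{\un n})$ is given by Kontsevich's formula (Corollary
\ref{cor:kontsevich}).
\item[(2)] Let $d=0$ and $l\geq0$. The number is zero unless the incidence
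conditions are exactly two multi lines or exactly one point, and
\[
N_0(L_a,L_b,\lambda_{[l]})=\omega(L_a)\,\omega(L_b)\mult_{\CR}(v),\qquad
N_0(p,\lambda_{[l]})=\mult_{\CR}(v).
\]
\end{itemize}
\end{theorem}

In (2), $v$ is the vertex of the tree with $m=l+3$ ends and no bounded edge. Its
\emph{cross-ratio multiplicity} $\mult_{\CR}(v)$ \cite{Gol21} is the number of
its \emph{total resolutions}, for any choice of groupings $\lambda'_j$. These
are the $3$-valent trees obtained by inserting edges
$\gamma_1,\dots,\gamma_l$ in turn, such that $\gamma_j$ separates the pairs of
$\lambda'_j$ and divides no later cross-ratio two against two. For $l=0$ the
multiplicity is $1$.

By \cite[Theorem 5.1]{Tyo}, $N_d(p_{\un n},\lambda_{[l]})$ is also the number of
algebraic rational plane curves of degree $d$ satisfying general point and
cross-ratio conditions. As in \cite{Gol}, this has the following consequence.

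\begin{corollary}[Non-tropical version]
These algebraic numbers are computed by the recursion of Theorem
\ref{thm:main}.\qed
\end{corollary}

\begin{remark}[No point conditions]\label{rem:b}
For $\un n=\emptyset$, part (b) of \cite[Theorem 4.4]{Gol} asserts that
\begin{equation}\label{eq:b}
N_d(L_{\un\kappa},\lambda_{[l]})
=\sum_{\substack{\text{type }(0,2)\\ d_1=0,\ \un{\kappa_1}=\{a,b\}}}
N_0(\D_1)\,N_d(\D_2,p_{e_2}).
\end{equation}
Here $a,b\in\un\kappa$ are ends at a common vertex of a curve counted on the
left, and they form a pair of $\lambda'_l$. The right-hand side is a part of
\eqref{eq:main}, and all terms of \eqref{eq:main} are nonnegative by Lemma
\ref{lem:generic}. So \eqref{eq:b} always holds with ``$\geq$'', and it is an
equality exactly when the other terms of \eqref{eq:main} vanish. They need not
vanish.
\end{remark}

\begin{example}\label{ex:counter}
Take $d=1$, five lines, $\lambda_1=\{1,2,3,4\}$ and $\lambda_2=\{1,2,3,5\}$.
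Apply \eqref{eq:main} to $(12|35)$ and then to $(12|e\,4)$, where $e$ is the new
end. Each time there is a single term, so
\begin{align*}
N_1(L_{[5]},\lambda_{[2]})
&=N_1(p_e,L_1,L_2,L_4,\{1,2,e,4\})\,N_0(L_3,L_5)\\
&=N_0(L_1,L_2)\,N_1(p_e,p_{e'},L_4)\,N_0(L_3,L_5)=1.
\end{align*}
This agrees with the classical count. There the two cross-ratios fix the five
marked points, and the lines impose five linear conditions on the
$\mathbb{P}^5$ of triples of binary linear forms.

Now let $L_1,L_2$ cross at $q$, and let $L_3,L_4,L_5$ cross the three different
rays of the tropical line with vertex $q$. The curve being counted is this line,
with the ends $1,2$ at a $5$-valent vertex over $q$ and one further contracted
end on each ray. So $\{a,b\}=\{1,2\}$. But both cross-ratios have exactly two
entries in $\{1,2\}$, and hence no split has $\un{\kappa_1}=\{1,2\}$. Equation
\eqref{eq:b} would read $1=0$.

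Summing over all pairs $\{a,b\}$ does not repair \eqref{eq:b}. Take $d=2$,
twenty lines and five pairwise disjoint cross-ratios, so that all choices of
$\lambda'_l$ are equivalent. There is a split of type $(1,1)$ with
$d_1=d_2=1$ and two whole cross-ratios on each side. Both of its factors equal
$4$: in each of two applications of \eqref{eq:main}, the side of degree zero
is one of the two pairs. So a term with $d_1,d_2>0$ is positive.
\end{example}

\begin{proof}[Proof of equation \eqref{eq:main}]
By Remark \ref{rem:inv} we may replace the conditions on both sides by generic
ones. Then combine Proposition \ref{prop:cut} and Lemma \ref{lem:bezout}.
\end{proof}

\begin{proof}[Proof of the statement on initial values]
Every factor on the right of \eqref{eq:main} has fewer than $l$ cross-ratios. So
the recursion ends in the cases (1) and (2).

(1) These are the string and divisor equations (cf.\ \cite{MR}); we recall the
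argument. Without cross-ratios, a solution of a generic problem has no
contracted bounded edge, since its column would be zero. As $d>0$, each
contracted end is therefore attached to the interior of a non-contracted
straight segment. A free end could slide along it, so there is no solution if
$\un f\neq\emptyset$. Forgetting an end $k\in\un\kappa$ identifies the solutions
with the solutions of the problem without $L_k$, together with a point mapped
to $L_k$. The position of this point along its edge enters only the row of
$L_k$, and the entry is, up to sign, the local intersection multiplicity with
$L_k$. These multiplicities add up to $d\,\omega(L_k)$ by B\'ezout's theorem.

(2) We have $\M_{0,m}(\R^2,0)=\M_{0,m}\times\R^2$. The cross-ratios are pulled
back from the first factor and the incidence conditions from the second. So the
number vanishes unless the latter have total codimension two. They then
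contribute $\omega(L_a)\omega(L_b)$ or $1$. On the first factor take generic
lengths $|\lambda'_1|\gg\dots\gg|\lambda'_l|$ (cf.\ \cite{Gol21}). In a tree
satisfying them, the longest edge $\gamma_j$ contributing to $\lambda'_j$ is too
long to contribute to a later cross-ratio. So $\gamma_1,\dots,\gamma_l$ are
distinct and are all the bounded edges. The tree is thus a total resolution,
and its matrix is unitriangular. Conversely, the unitriangular system of a total
resolution has a unique solution, which is positive for such lengths. By (I2)
the first factor contributes $\mult_{\CR}(v)$.
\end{proof}

\begin{corollary}[Tropical Kontsevich's formula, \cite{GM08}]
\label{cor:kontsevich}
The numbers $N_d(p_{[3d-1]})$ satisfy Kontsevich's formula.
\end{corollary}

\begin{proof}
Write $N_d$ for these numbers. Two generic points lie on one tropical line, of
multiplicity one, so $N_1=1$. For $d\geq2$ take points $p_{[3d-2]}$, lines
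$L_a,L_b$ and the cross-ratio $\{a,b,1,2\}$. Evaluate \eqref{eq:main} with the
equations in (1) and (2). A nonzero term either has type $(1,1)$ and
$d_1,d_2>0$, or has $\{a,b\}$ as a side of degree zero. The groupings $(ab|12)$
and $(a1|b2)$ therefore give the two sides of
\[
N_d+\sum_{\substack{d_1+d_2=d\\ d_1,d_2>0}}
d_1^3d_2\binom{3d-4}{3d_1-1}N_{d_1}N_{d_2}
=\sum_{\substack{d_1+d_2=d\\ d_1,d_2>0}}
d_1^2d_2^2\binom{3d-4}{3d_1-2}N_{d_1}N_{d_2},
\]
where the binomial coefficients count the distributions of the other $3d-4$
points.
\end{proof}

\end{document}
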